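# Nearest points and moment convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a torus act on a compact connected symplectic manifold $M$ with momentum map $\Phi$, and let $\tau$ be an involution which inverts the action and preserves $\Phi$. We give a short proof of the theorem of Krötz and Otto that every component of the fixed point set of $\tau$ has the convex set $\Phi(M)$ as its image. The proof consists in minimizing the distance from $\Phi$ to a given point. Apart from elementary calculus and topology, it uses only the equivariant Darboux theorem at a fixed point.

## 1. Introduction

Let $T\times M\to M$ be a Hamiltonian torus action on a compact connected symplectic manifold, with momentum map $\Phi\colon M\to\mathfrak t^*$. Several classical eigenvalue problems ask for the image under $\Phi$ of a submanifold of $M$ that is fixed by an involution. In this paper we determine such images by a direct minimization argument.

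We begin with the earlier results. The basic one is due to Atiyah [2] and Guillemin–Sternberg [5].

**Theorem 1.1.** *The set $\Phi(M)$ is a convex polytope.*

Duistermaat [4, Th. 2.5] found its real counterpart.

**Theorem 1.2.** *If $\tau$ is an anti-symplectic involution of $M$ with $\Phi\circ\tau=\Phi$, then $\Phi$ maps each component of the fixed point set of $\tau$ onto $\Phi(M)$.*

The involutions that occur in the approach of Lu and Ratiu [11] to Kostant's nonlinear convexity theorem need not be anti-symplectic. To cover them, Krötz and Otto [9, Th. 3.1] proved the following theorem under the additional hypothesis that $Q$ is Lagrangian. Otto [12] later removed that hypothesis and also treated proper momentum maps on non-compact manifolds.

**Theorem 3.1.** *Let $\tau$ be a smooth involution of $M$ whose fixed point set $Q$ is non-empty. Suppose that*

1. *$t\circ\tau=\tau\circ t^{-1}$ for every $t\in T$;*
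2. *$\Phi\circ\tau=\Phi$.*

*Then every connected component $Q_0$ of $Q$ satisfies*
$$\Phi(Q_0)=\Phi(Q)=\Phi(M)=\operatorname{conv}\Phi(M).$$

Our contribution is the proof. Given $\xi\in\operatorname{conv}\Phi(M)$, we choose $q\in Q_0$ with $\Phi(q)$ nearest to $\xi$ and put $X=\Phi(q)-\xi$. Linear algebra in the tangent space at $q$ shows that $q$ is a local minimum of $\langle\Phi,X\rangle$ on all of $M$. Such a minimum is global, and this forces $X=0$.

The proof in [9] rests on a normal form for $\Phi|_Q$, Brouwer's fixed point theorem, the density of regular points, a support criterion for convexity, Morse–Bott theory and Theorem 1.1. The proof in [12] starts from the convexity of $\Phi(M)$ and the connectedness of the fibers of $\Phi$, as established in [10], and then crosses the walls between chambers of regular values. None of these tools is needed below. The short proofs of abelian convexity by Biliotti and Ghigi [3] require a Kähler structure, which is not available here.

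Several of our ingredients are known.

- The use of nearest points and of the function $\|\Phi-\xi\|^2$ to prove convexity goes back to Kirwan [8].
- Critical points of $\langle\Phi,X\rangle$ on $Q$ and on $M$ are compared in [4, Lemma 2.1], and local extrema in [9, Prop. 3.2] and [12, Sect. 3.1]. The last of these is the closest predecessor of our Lemma 2.2.2.
- That local minima of $\langle\Phi,X\rangle$ are global is due to [2, 5]. We include a proof by the mountain pass method (cf. [1, 7]), so that this step is not hidden in a citation.

The point that we add is to carry out the comparison for the distance function on $Q_0$. This works because $d\Phi$ vanishes on the negative space of the Hessian of $\langle\Phi,X\rangle$. The minimization then produces a preimage of $\xi$ directly, and no description of the local or boundary structure of $\Phi(Q)$ is required.

## 2. Local results

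After fixing notation in 2.1, we prove two lemmas in 2.2. The first concerns the sublevel sets of a component of $\Phi$. The second is the only place where the involution enters.

### 2.1. Background

We choose an inner product on $\mathfrak t$ and use it to identify $\mathfrak t^*$ with $\mathfrak t$. For $X\in\mathfrak t$, let $\tilde X$ be the induced vector field on $M$ and put $\Phi_X=\langle\Phi,X\rangle$. By definition, $\Phi$ is $T$-invariant and
$$d\Phi_X=i(\tilde X)\omega. \tag{2.1.1}$$

We use the equivariant Darboux theorem in the following form (see [6, §§22, 32]).

*If a torus acts symplectically on $M$ and fixes $m$, then there are coordinates $z\in\mathbb C^n$ centered at $m$ in which $\omega$ is the standard form and the torus acts by diagonal unitary matrices.*

Suppose that $m$ is a critical point of $\Phi_X$. Then $\tilde X_m=0$ by (2.1.1), so the torus $\overline{\exp(\mathbb RX)}$ fixes $m$. Integrating (2.1.1) in the above coordinates gives
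$$\Phi_X=\Phi_X(m)+\sum_{j=1}^n a_j|z_j|^2\qquad(a_j\in\mathbb R) \tag{2.1.2}$$
near $m$. In particular, a critical point of $\Phi_X$ with positive semidefinite Hessian is a local minimum. Local minima are never assumed to be strict.

### 2.2. Sublevel sets and nearest points

**Lemma 2.2.1.** *Let $f=\Phi_X$. Suppose that $m\in M$ is not a local minimum of $f$, and put $c=f(m)$. Then $m$ has an open neighborhood $U$ such that $U\cap\{f<c\}$ is connected and dense in $U\cap\{f\le c\}$.*

*Proof.* If $df(m)\ne0$, use $f-c$ as a coordinate and let $U$ be a coordinate ball centered at $m$.

Otherwise, rescaling the coordinates in (2.1.2) gives
$$f=c+\|x\|^2-\|y\|^2,\qquad (x,y,w)\in\mathbb C^k\times\mathbb C^l\times\mathbb C^{n-k-l}.$$
Here $l\ge1$, since $m$ is not a local minimum. Let $U$ be given by $\|x\|,\|y\|,\|w\|<\epsilon$ for a small $\epsilon>0$. Shrinking $x$ and $w$ to $0$ joins any point of $U\cap\{f<c\}$, within this set, to the punctured ball $\{(0,y,0):0<\|y\|<\epsilon\}$. This punctured ball is connected, as its real dimension is $2l\ge2$. Finally, a point of $U\cap\{f=c\}$ is moved into $U\cap\{f<c\}$ by an arbitrarily small increase of $\|y\|$. ∎

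Now let $\tau$ and $Q_0$ be as in Theorem 3.1. Choose a $T$-invariant Riemannian metric $g$ on $M$. By assumption 1, the metric $g+\tau^*g$ is invariant under both $T$ and $\tau$. We use this metric below.

**Lemma 2.2.2.** *Let $\xi\in\mathfrak t$, and suppose that the restriction of $F=\frac12\|\Phi-\xi\|^2$ to $Q_0$ attains its minimum at $q$. Put $X=\Phi(q)-\xi$. Then $q$ is a local minimum of $\Phi_X$ on $M$.*

*Proof.* Expanding the square gives
$$F-F(q)=\Phi_X-\Phi_X(q)+\tfrac12\|\Phi-\Phi(q)\|^2. \tag{2.2.1}$$
Let $\sigma=d\tau(q)$, a linear involution of $\mathcal T_qM$. If $\sigma v=v$, then the geodesic $\gamma$ with $\gamma'(0)=v$ is fixed pointwise by the isometry $\tau$. Hence it lies in $Q_0$, and $F\circ\gamma$ has a minimum at $0$.

Differentiating (2.2.1) once along $\gamma$, we see that $d\Phi_X(q)$ vanishes on $\sigma$-fixed vectors. For arbitrary $v$, assumption 2 then gives
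$$d\Phi_X(q)v=\tfrac12\,d\Phi_X(q)(v+\sigma v)=0.$$
Thus $q$ is a critical point of $\Phi_X$. Let $H$ be the Hessian of $\Phi_X$ at $q$. Differentiating (2.2.1) twice along $\gamma$ yields
$$H(v,v)+\|d\Phi(q)v\|^2\ge0\qquad\text{whenever }\sigma v=v. \tag{2.2.2}$$

As $\tilde X_q=0$, the group $\exp(sX)$ fixes $q$ and acts on $\mathcal T_qM$ by linear maps $e^{sA}$. Differentiating at $q$ the identity (2.1.1), the $T$-invariance of $\Phi$, and assumption 1, we obtain respectively
$$H(v,w)=\omega_q(Av,w),\qquad d\Phi(q)\circ A=0,\qquad \sigma A=-A\sigma. \tag{2.2.3}$$

Let $N\subseteq\mathcal T_qM$ be the sum of the eigenspaces of $H$, taken with respect to the metric, that have negative eigenvalues. The maps $\sigma$ and $e^{sA}$ preserve both $H$ and the metric. Therefore $\sigma N=N$ and $AN\subseteq N$. We now use the three identities (2.2.3) in turn.

Since $H$ is negative definite on $N$, the first shows that $A$ is injective on $N$. Hence $AN=N$.

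The second then shows that $d\Phi(q)$ vanishes on $N$. By (2.2.2), $N$ contains no non-zero $\sigma$-fixed vector, so $\sigma=-\operatorname{id}$ on $N$.

The third now reads $-A=A$ on $N$. Thus $N=AN=\{0\}$.

So $H$ is positive semidefinite, and $q$ is a local minimum of $\Phi_X$ by (2.1.2). ∎

## 3. The convexity theorem

In this section we prove the result announced in the introduction.

**Theorem 3.1.** *Let $M$ be a compact connected Hamiltonian $T$-manifold with momentum map $\Phi$, and let $\tau$ be a smooth involution of $M$ whose fixed point set $Q$ is non-empty. Suppose that*

1. *$t\circ\tau=\tau\circ t^{-1}$ for every $t\in T$;*
2. *$\Phi\circ\tau=\Phi$.*

*Then every connected component $Q_0$ of $Q$ satisfies*
$$\Phi(Q_0)=\Phi(Q)=\Phi(M)=\operatorname{conv}\Phi(M).$$

The passage from local to global is provided by the following classical fact.

**Proposition 3.2.** *For each $X\in\mathfrak t$, every local minimum of $f=\Phi_X$ on $M$ is a global minimum.*

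*Proof.* Suppose that $q$ is a local minimum and that $f(p)<f(q)$ for some $p\in M$. Put
$$c=\inf_\gamma\,\max\,(f\circ\gamma),$$
where $\gamma\colon[0,1]\to M$ runs over the paths from $p$ to $q$. Then $c\ge f(q)>f(p)$. Let $W$ be the component of $\{f<c\}$ that contains $p$, and let $K$ be its closure in $M$. The set $W$ is open and path connected, so $q\notin W$ by the definition of $c$.

Consider a point $m\in K\setminus W$. Since $W$ is closed in $\{f<c\}$, we have $f(m)=c$. As $m$ is a limit of points of $W$, it is not a local minimum. In particular $m\neq q$, and we conclude that $q\notin K$. Moreover, Lemma 2.2.1 provides a neighborhood $U$ of $m$. The connected set $U\cap\{f<c\}$ meets $W$ and hence lies in $W$. By density, $U\cap\{f\le c\}\subseteq K$.

It follows that $K$ is open in $\{f\le c\}$. Hence $K$ and $K'=\{f\le c\}\setminus K$ are disjoint compact sets, with $p\in K$ and $q\in K'$. Choose disjoint open sets $O\supseteq K$ and $O'\supseteq K'$. Every path from $p$ to $q$ meets the compact set $C=M\setminus(O\cup O')$, so $c\ge\min_C f$. But $f>c$ on $C$, a contradiction. ∎

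**Proof of Theorem 3.1.** Let $\xi\in\operatorname{conv}\Phi(M)$. Since $Q_0$ is compact, there is a point $q\in Q_0$ minimizing $\|\Phi-\xi\|$ on $Q_0$. Put $X=\Phi(q)-\xi$. By Lemma 2.2.2 and Proposition 3.2, $q$ is a global minimum of $\Phi_X$ on $M$. In other words, $\Phi(M)$ lies in the convex set
$$\{\eta\in\mathfrak t:\ \langle\eta-\Phi(q),X\rangle\ge0\}.$$
This set therefore contains $\xi$, which means that $-\|X\|^2\ge0$. Hence $X=0$ and $\xi=\Phi(q)$. We have shown that
$$\operatorname{conv}\Phi(M)\subseteq\Phi(Q_0)\subseteq\Phi(Q)\subseteq\Phi(M),$$
so all four sets coincide. ∎

## 4. Applications

Theorem 3.1 contains [9, Th. 3.1], including the assertion about connected components. That assertion is the one applied to Kostant's nonlinear convexity theorem in [9, Sect. 4]. We close with two further consequences of the argument.

**Remark 4.1.** The convexity statement in Theorem 1.1 was not used above, and it follows from Theorem 3.1 by doubling. Equip $M\times M$ with the form $\omega\oplus(-\omega)$ and the action $t.(m,m')=(t.m,t^{-1}.m')$. The momentum map is $(m,m')\mapsto\Phi(m)+\Phi(m')$, and the exchange of the two factors satisfies assumptions 1 and 2. Its fixed point set is the diagonal, whose image is $2\Phi(M)$. Hence $\Phi(M)$ is convex.

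**Remark 4.2.** Compactness of $M$ was used only for the existence of the minimizer $q$ and in Proposition 3.2. Suppose instead that $M$ is connected and $\Phi\colon M\to\mathfrak t^*$ is proper. Then $q$ still exists, and the statement of Proposition 3.2 holds by [10, Cor. 4.4]. With this one citation, the same proof gives the conclusion of Theorem 3.1 for proper $\Phi$, a result of Otto [12].

## References

[1] A. Ambrosetti and P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. **14** (1973), 349–381.

[2] M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. **14** (1982), 1–15.

[3] L. Biliotti and A. Ghigi, *Remarks on the abelian convexity theorem*, Proc. Amer. Math. Soc. **146** (2018), no. 12; arXiv:1801.01778.

[4] J. J. Duistermaat, *Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution*, Trans. Amer. Math. Soc. **275** (1983), 417–429.

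[5] V. Guillemin and S. Sternberg, *Convexity properties of the moment mapping*, Invent. Math. **67** (1982), 491–513.

[6] V. Guillemin and S. Sternberg, *Symplectic Techniques in Physics*, Cambridge University Press, 1984.

[7] H. Hofer, *A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem*, J. London Math. Soc. (2) **31** (1985), 566–570.

[8] F. Kirwan, *Convexity properties of the moment mapping, III*, Invent. Math. **77** (1984), 547–552.

[9] B. Krötz and M. Otto, *Lagrangian submanifolds and moment convexity*, Trans. Amer. Math. Soc. **358** (2006), 799–818; arXiv:math/0311179.

[10] E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, *Non-abelian convexity by symplectic cuts*, Topology **37** (1998), 245–259; numbering as in arXiv:dg-ga/9603015.

[11] J.-H. Lu and T. Ratiu, *On the nonlinear convexity theorem of Kostant*, J. Amer. Math. Soc. **4** (1991), 349–363.

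[12] M. Otto, *Restriction of the moment map to certain non-Lagrangian submanifolds*, arXiv:math/0609541 (2006).
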